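\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\MM}{\mathcal M}
\newcommand{\AM}{\mathcal A_M}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}

\title{Aliasing for L\'evy Rough Paths and the Uniqueness of Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

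\begin{document}

\begin{abstract}
A L\'evy process in $\R^d$ is determined by its law at time one. Whether this remains true on simply connected nilpotent Lie groups, and in particular for L\'evy rough paths, is a long-standing question known as the uniqueness of embedding. We answer it in the negative, already for a planar process with its area, and find two sharp thresholds. A compound Poisson rough path of intensity at most $\pi$ is determined by its law at time one, while every larger intensity admits a continuum of processes whose laws agree exactly at the integer times. Uniqueness also holds if the jumps have all moments and their area part satisfies Carleman's condition, and it fails in every log-convex moment class violating that condition. Every L\'evy rough path, Brownian motion included, loses uniqueness when suitable jumps of finite intensity are added. Finally, we solve the problem for all locally compact groups: embeddings are unique if and only if the group is abelian and its compact subgroups have exponent at most two.
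\end{abstract}

\maketitle

\section{Introduction}

Signature methods compare stochastic processes through the law of a single group-valued random variable. The signature maximum mean discrepancy (MMD, cf.\ \cite{CO22}) of two laws on path space, for instance, is the distance between their expected signatures. For a \emph{L\'evy rough path}, that is, a L\'evy process in the free nilpotent group $G^N(V)$, the expected signature is explicit in the triplet $(b,a,K)$ of the driving process $\gamma$ \cite{FS17,FHT22}:
\begin{equation}\label{eq:esig}
\E[\Sig(\gamma)_{0,t}]=\exp_\otimes(t\mathfrak y),\qquad
\mathfrak y=b+\frac12a+\int\big(\exp_\otimes(x)-1-x\mathbf 1_{|x|\le1}\big)K(\dd x).
\end{equation}
Under an exponential moment condition on $K$, Friz and Hager \cite{FH25} compute the MMD from the \emph{characteristic velocity} $\mathfrak y$, and apply this to one-sample tests against L\'evy reference laws.

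Two inverse problems separate such a statistic from the triplet. The first is to recover the law of the signature from its expectation. It is solved for an infinite radius of convergence in \cite{CL16} and for a positive radius in \cite[Corollary~19.2]{Zha26}. The second is to recover the process from its law at one time, and it arises for any method that sees a L\'evy process only at equally spaced times. In terms of the convolution semigroups of two L\'evy processes on a group, it asks whether
\begin{equation}\label{eq:question}
\mu_1=\nu_1\qquad\Longrightarrow\qquad \mu_t=\nu_t\quad\text{for all }t\ge0 .
\end{equation}

This is the \emph{uniqueness of embedding} problem. On finite groups, \eqref{eq:question} holds exactly when every element has order at most two \cite{Bog59}. It holds on $\R^d$, and on every locally compact abelian group without nontrivial compact subgroups \cite[Section~3.5]{Hey77}. On simply connected nilpotent Lie groups every infinitely divisible law embeds into a semigroup \cite{BM74}, and there are again no nontrivial compact subgroups. Uniqueness has been proved there for special classes: among Gaussian semigroups \cite{Bal85,Pap94}, among stable semigroups \cite{Nob91,HS01}, for a Gaussian semigroup against arbitrary competitors, and among Poisson semigroups when one jump law is determined by its moments \cite{Neu08}. To our knowledge the general case has remained open, even for the Heisenberg group $G^2(\R^2)$.

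The present work shows that \eqref{eq:question} is false for L\'evy rough paths. Theorem~\ref{thm:main} constructs, for all $N\ge2$ and $\dim V\ge2$, compound Poisson semigroups $(\mu^\theta_t)$, $\theta\in[-1,1]$, with
\begin{equation}\label{eq:alias}
\mu^\theta_t=\mu^0_t+\theta\,e^{-mt}\,\frac{\sin(\pi t)}{\pi}\,w,\qquad t\ge0,
\end{equation}
for a real number $m$ and a nonzero real measure $w$. These processes have the same law when sampled at the integers, and the same expected signature at all times. The construction also applies to full signatures of random lattice paths. By Theorem~\ref{thm:any}, the phenomenon is compatible with any drift, any diffusion part and any behavior of the small jumps.

We then locate the boundary of uniqueness in two directions. A compound Poisson rough path of intensity at most $\pi$ satisfies \eqref{eq:question} against all competitors (Theorem~\ref{thm:pi}). So does a L\'evy rough path whose jumps have all moments and satisfy Carleman's condition in the levels $2,\dots,N$ (Theorem~\ref{thm:carleman}). Both conditions are sharp, since the examples \eqref{eq:alias} exist for every intensity above $\pi$ and, simultaneously, in every log-convex moment class that violates Carleman's condition. In particular, for the purpose of identifying the triplet, the exponential moment condition of \cite{FH25} is optimal up to a logarithmic factor in the exponent. Finally, Theorem~\ref{thm:groups} determines all locally compact groups on which \eqref{eq:question} holds. No non-abelian group is among them.

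Two ingredients are classical. Generators with eigenvalues differing by $2\pi i$ cause aliasing for finite Markov chains \cite{Spe67,Cut72} and for linear systems \cite{Phi73}. Band-limited densities can be modulated without changing their Fourier transform near the origin \cite[Section~XV.2]{Fel71}. The finite-dimensional mechanism does not transfer directly, because a simply connected nilpotent group has no nontrivial idempotent measures to serve as spectral projections (Lemma~\ref{lem:idempotent}). We use instead a measure of convolution square zero that has one frequency on its left and another on its right. Such a measure can exist only because the group is not commutative.

\smallskip
\noindent\textbf{Section outline.} Section~\ref{sec:prelim} fixes notation and recalls the facts we use. Section~\ref{sec:alias} constructs L\'evy rough paths with a common law at time one, first of compound Poisson type and then starting from an arbitrary triplet. Section~\ref{sec:unique} proves the two uniqueness theorems. Section~\ref{sec:groups} treats locally compact groups. Three auxiliary lemmas are proved in the appendix.

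\section{Preliminaries}\label{sec:prelim}

We recall convolution semigroups and L\'evy rough paths, and introduce the band-limited sequences from which our examples are built.

\subsection{Convolution semigroups}

Let $G$ be a locally compact group with identity $e$, and let $\MM(G)$ be the Banach algebra of complex Radon measures under convolution, with the total variation norm. We write $|\mu|$ for the variation measure and $\bar\mu$ for the complex conjugate of $\mu$, so that
\[
|\mu*\nu|\le|\mu|*|\nu|,\qquad \overline{\mu*\nu}=\bar\mu*\bar\nu,\qquad (\mu*\nu)(G)=\mu(G)\nu(G).
\]

\begin{definition}
A \emph{convolution semigroup} is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures with $\mu_0=\delta_e$ and $\mu_s*\mu_t=\mu_{s+t}$. It is \emph{identifiable} if it is the only convolution semigroup that takes the value $\mu_1$ at time one.
\end{definition}

A finite measure $K\ge0$ generates the \emph{Poisson semigroup} $\mu_t=\exp(tA)$, where $A=K-K(G)\delta_e$. Its \emph{intensity} is $K(G\setminus\{e\})$. Differentiating at $t=0$ shows that distinct measures with the same total mass generate distinct semigroups.

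\subsection{L\'evy rough paths}\label{sec:levy}

Throughout, $V=\R^d$ with basis $e_1,\dots,e_d$, and $d,N\ge2$. We identify $G^N(V)$ with the free step-$N$ nilpotent Lie algebra $\g^N(V)$ through the exponential map, so that $e=0$ and the group law is polynomial. We write $x=(x^{(1)},\dots,x^{(N)})$ for the decomposition into levels, set $x^{(\ge2)}=(x^{(2)},\dots,x^{(N)})$, and use a Euclidean norm $|\cdot|$ for which the levels are orthogonal.

By Hunt's theorem \cite{Hun56}, convolution semigroups on $G^N(V)$ correspond bijectively to L\'evy triplets $(b,a,K)$ on $\g^N(V)$, through the \emph{generating functional}
\begin{equation}\label{eq:hunt}
\begin{split}
Af&:=\lim_{t\downarrow0}\frac1t\int(f-f(0))\,\dd\mu_t\\
&\phantom{:}=\langle b,\nabla f(0)\rangle+\tfrac12\langle a,\nabla^2f(0)\rangle+\int\big(f(x)-f(0)-\langle\nabla f(0),x\rangle\mathbf 1_{|x|\le1}\big)K(\dd x).
\end{split}
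\end{equation}
Here $f$ is smooth and constant outside a compact set. The associated L\'evy rough path is the level-$N$ truncation of the Marcus signature of a $\g^N(V)$-valued L\'evy process $\gamma$ with this triplet \cite[Section~2]{FH25}. If $K$ has finite moments of all orders on $\{|x|>1\}$, then the expected signature exists and \eqref{eq:esig} holds \cite[Proposition~3.1]{FH25}. By the shuffle identity, every $\mu_t$ then has finite moments of all orders.

If $v$ is a finite real measure with $K+v\ge0$ on $G\setminus\{e\}$, then $A+v-v(G)\delta_e$ is again a generating functional. By the bounded perturbation theorem \cite[Theorem~III.1.10]{EN00}, its semigroup is
\begin{equation}\label{eq:dyson}
e^{-tv(G)}\sum_{k\ge0}\ \int_{t_0+\dots+t_k=t}\mu_{t_0}*v*\mu_{t_1}*\dots*v*\mu_{t_k},
\end{equation}
where the $t_j$ are non-negative and the integral is taken against $\dd t_1\cdots\dd t_k$. For $v\ge0$ this amounts to inserting independent jumps with intensity measure $v$. Formula \eqref{eq:dyson} also holds for Poisson semigroups on any group, by expanding the exponential.

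\subsection{Sequences with small spectrum}

For $f\in\ell^1(\Z)$ and $\xi\in\T=\R/2\pi\Z$, set
\[
\hat f(\xi)=\sum_sf(s)e^{is\xi},\qquad \spec f=\operatorname{supp}\hat f,\qquad f^\xi(s)=e^{-is\xi}f(s).
\]
Thus $\spec f^\xi=\xi+\spec f$ and $\spec\bar f=-\spec f$. If $\hat f$ equals a constant $\alpha$ on $\spec p$, then $f*p=\alpha p$. For $h\in G$ we put $f_h=\sum_sf(s)\delta_{h^s}$. The map $f\mapsto f_h$ is an algebra homomorphism from $\ell^1(\Z)$ to $\MM(G)$.

A \emph{moment bound} is a positive sequence $M=(M_k)_{k\ge0}$ with $M_0=1$ and $M_k^2\le M_{k-1}M_{k+1}$. It is \emph{non-quasi-analytic} if
\begin{equation}\label{eq:nqa}
\sum_{k\ge1}M_k^{-1/k}<\infty .
\end{equation}
Let $\AM$ be the space of sequences $f$ for which there is a $C$ with $\sum_s|s|^k|f(s)|\le C^{k+1}M_k$ for all $k\ge0$. It contains the finitely supported sequences. It is closed under convolution, by the binomial theorem and $M_jM_{k-j}\le M_k$.

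\begin{lemma}\label{lem:cutoff}
Let $M$ satisfy \eqref{eq:nqa}. For every $\varepsilon\in(0,1)$ there are real sequences $\varphi_\varepsilon,\psi_\varepsilon\in\AM$ such that
\begin{enumerate}[label=\arabic*.)]
\item $\hat\varphi_\varepsilon=1$ on $[-\varepsilon,\varepsilon]$, $\spec\varphi_\varepsilon\subset[-2\varepsilon,2\varepsilon]$, and $\|\varphi_\varepsilon-\delta_1*\varphi_\varepsilon\|_1\to0$ as $\varepsilon\to0$;
\item $\psi_\varepsilon\ge0$, $\psi_\varepsilon(0)=1$ and $\spec\psi_\varepsilon\subset[-\varepsilon,\varepsilon]$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:cutoff}. Where moments play no role, we use the lemma with $M_k=(k!)^2$. Positivity of our jump measures will come from the following observation: for every $f\in\ell^1(\Z)$,
\begin{equation}\label{eq:majorant}
|f|*\psi_\varepsilon\ge|f|\qquad\text{and}\qquad\spec(|f|*\psi_\varepsilon)\subset[-\varepsilon,\varepsilon].
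\end{equation}

\section{L\'evy rough paths with the same law at time one}\label{sec:alias}

This section contains the counterexamples to \eqref{eq:question}. We first isolate an algebraic condition under which a perturbation of the L\'evy measure is invisible at integer times. We then realize it for compound Poisson processes, with control of the intensity and of the moments, and finally for processes built on an arbitrary triplet.

\subsection{A resonance identity}

\begin{lemma}\label{lem:resonance}
Let $(\mu_t)$ be a convolution semigroup on $G^N(V)$, or a Poisson semigroup on any group, with generating functional $A$ and L\'evy measure $K$. Suppose that $m\in\R$ and $n\in\MM(G)$ satisfy
\begin{equation}\label{eq:resonance}
\mu_t*n=e^{(i\pi-m)t}n,\qquad n*\mu_t=e^{(-i\pi-m)t}n,\qquad n*n=n*\bar n=0
\end{equation}
for all $t\ge0$, and that $w=n+\bar n$ satisfies $|w|\le K$ on $G\setminus\{e\}$. Then for $\theta\in[-1,1]$ the functional $A+\theta w$ generates a convolution semigroup $(\mu^\theta_t)$, which is given by \eqref{eq:alias} with $\mu^0=\mu$.
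\end{lemma}

\begin{proof}
Since $n(G)^2=0$, we have $w(G)=0$, so \eqref{eq:dyson} applies with $v=\theta w$ and without the prefactor. By \eqref{eq:resonance} and its complex conjugate, $w*\mu_s*w=0$ for all $s$. Only the terms $k=0,1$ therefore remain. Finally,
\[
\int_0^t\mu_s*n*\mu_{t-s}\,\dd s=e^{-mt}\int_0^te^{i\pi(2s-t)}\,\dd s\;n=e^{-mt}\,\frac{\sin(\pi t)}\pi\,n,
\]
and the same holds for $\bar n$.
\end{proof}

\subsection{Compound Poisson processes}

The construction involves only two group elements.

\begin{proposition}\label{prop:poisson}
Let $h,g\in G$ be such that $(s,t)\mapsto h^sgh^t$ is injective on $\Z^2$. Let $\lambda>\pi$ and let $M$ satisfy \eqref{eq:nqa}. There are non-negative $f,\rho\in\AM$, with $\rho(0)>0$ and $\spec\rho\subset[-\frac\pi{16},\frac\pi{16}]$, such that the measures
\begin{equation}\label{eq:Ktheta}
K_\theta=\sum_sf(s)\,\delta_{h^s}+\sum_{s,t}\rho(s)\rho(t)\Big(1+\theta\cos\frac{\pi(s+3t)}4\Big)\delta_{h^sgh^t},\qquad\theta\in[-1,1],
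\end{equation}
generate Poisson semigroups of intensity $\lambda$ that satisfy \eqref{eq:alias}, with $m=K_0(G)$ and $w=K_1-K_0\ne0$.
\end{proposition}

\begin{proof}
Start from $f_0=\pi\delta_2$. Its transform $\pi e^{2i\xi}$ equals $i\pi$ at $\xi=\frac\pi4$ and $-i\pi$ at $\xi=\frac{3\pi}4$. We flatten it near these points at a small cost. For $\varepsilon\in(0,\frac\pi{16})$ and $\Xi=\{\pm\frac\pi4,\pm\frac{3\pi}4\}$, let
\[
c=\sum_{\xi\in\Xi}\big(\hat f_0(\xi)\delta_0-f_0\big)*\varphi_\varepsilon^\xi=\sum_{\xi\in\Xi}\hat f_0(\xi)\,(\varphi_\varepsilon-\delta_2*\varphi_\varepsilon)^\xi .
\]
The terms for $\xi$ and $-\xi$ are conjugate, so $c$ is real. The second expression shows that $\|c\|_1\to0$ as $\varepsilon\to0$. The first shows that $\hat f_0+\hat c=\hat f_0(\xi)$ on $\xi+[-\varepsilon,\varepsilon]$ for each $\xi\in\Xi$. With $\psi=\psi_{\pi/8}$ and parameters $\tau\ge0$, $\sigma>0$, set
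\[
f=f_0+c+|c|*\psi+\tau\psi,\qquad \rho=\sigma\psi_\varepsilon,\qquad p=\rho^{\pi/4},\qquad q=\rho^{3\pi/4}.
\]
Then $f,\rho\in\AM$, and $f\ge0$ by \eqref{eq:majorant}. Comparing spectra gives
\begin{equation}\label{eq:spectra}
f*p=i\pi p,\qquad q*f=-i\pi q,\qquad \rho*p=q*\rho=q*p=q*\bar p=0 .
\end{equation}

Now let $n=\frac12\,p_h*\delta_g*q_h$ and $w=n+\bar n$. Then \eqref{eq:Ktheta} reads
\[
K_\theta=f_h+\rho_h*\delta_g*\rho_h+\theta w .
\]
In particular $|w|\le K_0$, and $w(\{g\})=\rho(0)^2>0$ by injectivity. From \eqref{eq:spectra},
\[
K_0*n=i\pi n,\qquad n*K_0=-i\pi n,\qquad n*n=n*\bar n=0 .
\]
Hence the Poisson semigroup of $K_0$ satisfies \eqref{eq:resonance} with $m=K_0(G)$, and Lemma~\ref{lem:resonance} gives \eqref{eq:alias}.

It remains to adjust the intensity. Injectivity implies that $h$ has infinite order and that $h^sgh^t\ne e$ for all $s,t$. Since $w(G)=0$, the intensity of $K_\theta$ equals $\sum_{s\ne0}f(s)+\|\rho\|_1^2$ for every $\theta$. For $\tau=0$ this is less than $\lambda$ if we choose first $\varepsilon$ and then $\sigma$ small. As $\hat\psi$ is not constant, $\psi$ has positive mass outside $0$, and a suitable $\tau>0$ makes the intensity equal to $\lambda$.
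\end{proof}

\begin{theorem}\label{thm:main}
Let $d,N\ge2$, let $\lambda>\pi$, and let $M$ be a non-quasi-analytic moment bound. There are compound Poisson semigroups $(\mu^\theta_t)$ on $G^N(V)$, $\theta\in[-1,1]$, with jump measures $K_\theta$ of intensity $\lambda$, such that:
\begin{enumerate}[label=\arabic*.)]
\item they satisfy \eqref{eq:alias} with $w\ne0$, so the laws $\mu^\theta_t$ coincide at integer times and are pairwise distinct at all other times;
\item $\int|x|^kK_\theta(\dd x)\le C^{k+1}M_k$ for some $C$ and all $k,\theta$;
\item their characteristic velocities coincide, and hence so do their expected signatures at all times.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y=\ad_{e_1}^{N-2}e_2$, a nonzero element of level $N-1$. Then $Z=[Y,e_1]$ is nonzero and central. For $h=\exp Y$ and $g=\exp e_1$, the Baker--Campbell--Hausdorff formula gives
\[
h^sgh^t=\exp\Big((s+t)Y+e_1+\frac{s-t}2Z\Big).
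\]
This is injective in $(s,t)$ and has norm at most $C(1+|s|+|t|)$. Proposition~\ref{prop:poisson} yields 1.), and 2.) follows from $f,\rho\in\AM$.

The transform of $p=\rho^{\pi/4}$ vanishes near $0$, so $\sum_ss^kp(s)=0$ for all $k$. It follows that $w$ integrates every polynomial on $\g^N(V)$ to zero. The characteristic velocity is $\int(\exp_\otimes(x)-1)K_\theta(\dd x)$, and each coordinate of this integrand is a polynomial. This proves 3.).
\end{proof}

\begin{example}\label{ex:tails}
For $\delta>0$, take $M_k=\prod_{j=1}^kj\log^{1+\delta}(2+j)$. By Markov's inequality, the jump measures of Theorem~\ref{thm:main} satisfy, for some $c>0$ and all large $R$,
\[
K_\theta(|x|>R)\le\exp\big(-cR/\log^{1+\delta}R\big).
\]
\end{example}

\begin{example}
Passing to full signatures does not in general restore uniqueness. Let $h=\exp_\otimes(e_1)$ and $g=\exp_\otimes(e_2)$ in the untruncated tensor algebra. Then $h^sgh^t$ is the signature of a lattice path of length $|s|+1+|t|$, and its first two levels determine $(s,t)$. Apply Proposition~\ref{prop:poisson} in the countable group generated by $h$ and $g$, and concatenate lattice paths arriving with intensity $K_\theta$. At time one, the law of the \emph{entire} signature of the resulting path does not depend on $\theta$, so no signature kernel can distinguish these processes at that time. The jumps here are lattice paths, not the log-linear paths of a Marcus lift.
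\end{example}

\begin{example}
For triangular arrays in $\R^d$ with i.i.d.\ rows, convergence in law of the row sums implies convergence of the partial sum processes \cite{Sko57}. This fails for rough paths. Let the $k$th row consist of $k$ independent elements of $G^N(V)$ with law $\mu^{\theta}_{1/k}$, where $\theta=(-1)^k$. Every row product has law $\mu^0_1$. The law of the product of the first $\lfloor k/2\rfloor$ entries has the two distinct limit points $\mu^{1}_{1/2}$ and $\mu^{-1}_{1/2}$.
\end{example}

\subsection{Arbitrary triplets}

One might hope that a non-degenerate diffusion part destroys the exact resonance in \eqref{eq:resonance}. The next result shows that the resonance can always be restored by jumps of finite intensity.

\begin{theorem}\label{thm:any}
Let $A$ be the generating functional of any L\'evy rough path. There are a finite, absolutely continuous measure $J$ and a real measure $w\ne0$, with $|w|\le J$ and $w(G)=0$, such that the semigroups generated by
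\[
A+J-J(G)\delta_e+\theta w,\qquad\theta\in[-1,1],
\]
satisfy \eqref{eq:alias}. In particular, none of them is identifiable.
\end{theorem}

The proof uses two facts about the Schwartz space $\mathcal S$ of $G=G^N(V)$. We identify integrable functions with measures.

First, let $\Delta\ge0$ be the left-invariant sub-Laplacian. By Hulanicki's theorem \cite{Hul84}, for $F\in C_c^\infty(\R)$, and for $F(u)=e^{-u}$, the operator $F(\Delta)$ is right convolution with some $\kappa_F\in\mathcal S$. The kernel $\kappa_F$ is real if $F$ is real, and $\kappa_F*\kappa_H=\kappa_{FH}$.

Second, for $\kappa\in\mathcal S$ the maps $x\mapsto\delta_x*\kappa$ and $x\mapsto\kappa*\delta_x$ are bounded and smooth with values in $L^1(G)$. By Taylor's formula and \eqref{eq:hunt}, the limits
\[
A*\kappa=\lim_{t\downarrow0}\frac{\mu_t*\kappa-\kappa}t,\qquad\kappa*A=\lim_{t\downarrow0}\frac{\kappa*\mu_t-\kappa}t
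\]
exist in $L^1(G)$. The first limit also exists for $\kappa*\nu$ in place of $\kappa$, and the second for $\nu*\kappa$, for any $\nu\in\MM(G)$. All products below are associative, since they are limits of the corresponding products with $(\mu_t-\delta_e)/t$ in place of $A$.

\begin{lemma}\label{lem:nonzero}
Let $\omega\in\MM(G)$ be nonzero and supported in the center of $G$. There are real $F_1,F_2\in C_c^\infty(\R)$ with disjoint supports, and $g\in G$, such that $\omega*\kappa_{F_1}*\delta_g*\kappa_{F_2}\ne0$.
\end{lemma}

This is proved in Appendix~\ref{app:nonzero}.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Fix a central element $z\ne e$ and define the central measures
\[
\chi=(\varphi_{\pi/16}^{\pi/2})_z,\qquad\omega=(\varphi_{\pi/32}^{\pi/2})_z,\qquad\Psi=(\psi_{\pi/8})_z .
\]
Then $\omega\ne0$ and $\Psi\ge\delta_e$. Comparing spectra gives
\begin{equation}\label{eq:central}
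\chi*\omega=\omega,\qquad\bar\chi*\omega=\Psi*\omega=0 .
\end{equation}
Let $n=\omega*\kappa_{F_1}*\delta_g*\kappa_{F_2}\ne0$ be given by Lemma~\ref{lem:nonzero}, and let $w=n+\bar n$. Since $F_1F_2=0$, we have $n*n=n*\bar n=0$, and hence $w(G)=0$. Since $\chi*w=n$, we have $w\ne0$.

Choose real $H_1,H_2\in C_c^\infty(\R)$ with disjoint supports and with $H_j=1$ on $\operatorname{supp}F_j$. The functions $u_j=\chi*\kappa_{H_j}$ satisfy
\[
u_1*n=n*u_2=n,\qquad u_2*n=n*u_1=0 .
\]
We cancel the action of $A$ on $n$ by means of
\[
B=-A*u_1-u_2*A+u_2*A*u_1+i\pi(u_1-u_2)\in L^1(G).
\]
Indeed,
\begin{align*}
(A+B)*n&=A*n-A*n-u_2*A*n+u_2*A*n+i\pi n=i\pi n,\\
n*(A+B)&=n*A-n*A*u_1-n*A+n*A*u_1-i\pi n=-i\pi n .
\end{align*}
Every term of $B$ contains the central factor $\chi$, so $\bar B*n=n*\bar B=0$ by \eqref{eq:central}. Now set
\[
J=B+\bar B+\Psi*\big(|B+\bar B|+|w|\big),\qquad m=J(G).
\]
Then $J\in L^1(G)$, and $J\ge|w|$ because $\Psi\ge\delta_e$. By \eqref{eq:central}, the last term of $J$ annihilates $n$ from both sides. The generating functional $A'=A+J-m\delta_e$ therefore satisfies
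\[
A'*n=(i\pi-m)n,\qquad n*A'=(-i\pi-m)n .
\]
Thus $n$ is an eigenvector for the generators of the left and the right convolution semigroups of $A'$ on $L^1(G)$. This gives \eqref{eq:resonance}, and Lemma~\ref{lem:resonance} completes the proof.
\end{proof}

\section{Sharp conditions for identifiability}\label{sec:unique}

We now show that both restrictions in Theorem~\ref{thm:main}, on the moments and on the intensity, are necessary. In each case the competing semigroup is arbitrary. Throughout this section $G=G^N(V)$.

\subsection{A moment condition}

Comparing polynomial moments is the method of \cite{Pap94,Neu08}. We twist the moments by characters, which removes any determinacy assumption on the first level.

\begin{theorem}\label{thm:carleman}
Let $(\mu_t)$ have triplet $(b,a,K)$. Suppose that $K$ has finite moments of all orders on $\{|x|>1\}$ and that, with the convention $1/0=\infty$,
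\begin{equation}\label{eq:carleman}
\sum_{k\ge1}I_k^{-1/k}=\infty,\qquad I_k=\int_{|x|>1}|x^{(\ge2)}|^kK(\dd x).
\end{equation}
Then $(\mu_t)$ is identifiable.
\end{theorem}

\begin{remark}
Condition \eqref{eq:carleman} holds if $\exp(|x|/\log(2+|x|))$ is $K$-integrable on $\{|x|>1\}$, and in particular under the exponential moment condition of \cite[Theorem~3.3]{FH25}. By Example~\ref{ex:tails}, the logarithm cannot be raised to a power greater than one.
\end{remark}

\begin{remark}
For the canonical lift of a $V$-valued L\'evy process, $I_k=0$. Such a lift is therefore identifiable among all L\'evy rough paths as soon as it has all moments, even if its jump law is moment-indeterminate. We do not know whether this holds without moments.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:carleman}]
Let $(\nu_t)$ be a convolution semigroup with $\nu_1=\mu_1$, triplet $(b',a',K')$ and generating functional $A'$.

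\emph{Step 1: moments.} By Section~\ref{sec:levy}, all $\mu_t$ have finite moments. For $t\le1$, Fubini's theorem applied to $\nu_1=\nu_t*\nu_{1-t}$ gives a $y\in G$ with $\int|xy|^k\nu_t(\dd x)<\infty$ for all $k$. Since $x$ is a polynomial function of $xy$, the measure $\nu_t$ has all moments. The semigroup property extends this to all $t$.

\emph{Step 2: twisted moments.} For $\xi\in V$, the function $\chi_\xi(x)=e^{i\langle\xi,x^{(1)}\rangle}$ is a character of $G$. The first-level marginals of $(\mu_t)$ and $(\nu_t)$ are convolution semigroups on $V$ that agree at time one, hence at all times. Thus $\phi_t:=\int\chi_\xi\,\dd\mu_t=\int\chi_\xi\,\dd\nu_t\ne0$.

Give the coordinates of level $j$ the weight $j$, and let $R(x)P=P(\,\cdot\,x)$ act on the polynomials of weighted degree at most $k$. In a basis of monomials ordered by degree, $R$ is a representation by unipotent triangular matrices with polynomial entries. The matrices
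\[
U_t=\phi_t^{-1}\int\chi_\xi R\,\dd\nu_t
\]
are unipotent and triangular, are Borel in $t$, and satisfy $U_{s+t}=U_sU_t$. Hence $\log U_t$ is additive and Borel, so that $U_t=\exp(t\log U_1)$. The same applies to $(\mu_t)$, with the same $U_1$. As $P(x)=(R(x)P)(0)$, we conclude that
\begin{equation}\label{eq:twisted}
\int\chi_\xi P\,\dd\mu_t=\int\chi_\xi P\,\dd\nu_t\qquad\text{for all }t\ge0,\ \xi\in V\text{ and all polynomials }P .
\end{equation}
For $\xi=0$, both sides are polynomials in $t$.

\emph{Step 3: generators.} In particular, $t^{-1}\int|x|^{2k}\,\dd\nu_t$ is bounded on $(0,1]$ for each $k\ge1$, and likewise for $\mu_t$. By \eqref{eq:hunt} and monotone convergence, $K'$ has all moments on $\{|x|>1\}$. The same bound shows that, for $f=\chi_\xi P$, the region $\{|x|>r\}$ contributes $O(1/r)$ to the quotient in \eqref{eq:hunt}, uniformly in $t\le1$. So \eqref{eq:hunt} extends to such $f$, and \eqref{eq:twisted} gives
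\begin{equation}\label{eq:generators}
A(\chi_\xi P)=A'(\chi_\xi P).
\end{equation}

\emph{Step 4: determinacy.} Consider the finite measures $\sigma=|x|^4K$ and $\sigma'=|x|^4K'$. Replacing $P$ by $|x|^4P$ in \eqref{eq:generators} gives $\int\chi_\xi P\,\dd\sigma=\int\chi_\xi P\,\dd\sigma'$. Fix $\xi$ and a unit vector $\eta$ in the levels $2,\dots,N$, and let
\[
F(s)=\int\chi_\xi(x)\,e^{is\langle\eta,x^{(\ge2)}\rangle}\,(\sigma-\sigma')(\dd x).
\]
All derivatives of $F$ vanish at $0$, and $|F^{(k)}|\le L_k:=\int|x^{(\ge2)}|^k\,\dd(\sigma+\sigma')$. The sequence $(L_k)$ is log-convex. For even $k$ the integrand is a polynomial, so the Cauchy--Schwarz inequality gives
\[
L_k=2\int|x^{(\ge2)}|^k\,\dd\sigma\le C\big(1+I_{2k}^{1/2}\big).
\]
By H\"older's inequality, $(I_k/I_0)^{1/k}$ is non-decreasing when $I_0>0$. Hence \eqref{eq:carleman} implies $\sum_kL_k^{-1/k}=\infty$. The Denjoy--Carleman theorem \cite[Theorem~19.11]{Rud87} yields $F\equiv0$. Thus $\sigma$ and $\sigma'$ have the same Fourier transform, and $K=K'$. Finally, \eqref{eq:generators} with $\xi=0$ and $P$ quadratic or linear gives $a=a'$ and $b=b'$.
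\end{proof}

\subsection{A condition on the intensity}

The second criterion needs no moments.

\begin{theorem}\label{thm:pi}
Every Poisson semigroup on $G^N(V)$ of intensity at most $\pi$ is identifiable.
\end{theorem}

\begin{remark}
Together with Theorem~\ref{thm:main} and a change of time scale, this gives a sampling theorem. Observations at the times $T,2T,\dots$ determine every compound Poisson rough path of intensity $\lambda$ if and only if $\lambda T\le\pi$. The constant $\pi$ also appears in Cuthbert's criterion for finite Markov chains \cite{Cut72}.
\end{remark}

The proof relies on the following lemma, which is established in Appendix~\ref{app:idempotent}.

\begin{lemma}\label{lem:idempotent}
If $G$ is a simply connected nilpotent Lie group and $E\in\MM(G)$ satisfies $E*E=E$, then $E=0$ or $E=\delta_e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Let $\mu_t=e^{-\lambda t}\exp(tK)$ with $K(\{e\})=0$ and $K(G)=\lambda\le\pi$. Let $(\nu_t)$ be a convolution semigroup with $\nu_1=\mu_1$.

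We first show that every $y\in\MM(G)$ commuting with $\exp(K)$ commutes with $K$. For $\lambda<\pi$ this is a standard fact on logarithms in Banach algebras, cf.\ \cite{Hil58}. The following argument includes $\lambda=\pi$. The curve $y(t)=\exp(tK)*y*\exp(-tK)$ is $1$-periodic, and its Fourier coefficients $y_k=\int_0^1e^{-2\pi ikt}y(t)\,\dd t$ satisfy
\[
K*y_k-y_k*K=2\pi ik\,y_k .
\]
Suppose that $y_k\ne0$ for some $k\ne0$. Then $2\pi|k|\,|y_k|\le K*|y_k|+|y_k|*K$. Comparing total masses forces $\lambda=\pi$, $|k|=1$ and equality of the two measures. The probability measures $\sigma=|y_k|/\|y_k\|$ and $\kappa=K/\pi$ therefore satisfy
\[
\sigma=\tfrac12(\kappa*\sigma+\sigma*\kappa).
\]
Let $j$ be the smallest level with $\kappa(x^{(j)}\ne0)>0$. For $\kappa$-almost every $x$ and every $x'$, both $xx'$ and $x'x$ have level-$j$ component $x^{(j)}+x'^{(j)}$. The level-$j$ marginals thus satisfy $\sigma^{(j)}=\kappa^{(j)}*\sigma^{(j)}$ in a Euclidean space. The characteristic function of $\kappa^{(j)}$ then equals one near the origin, so $\kappa^{(j)}=\delta_0$. This contradicts the choice of $j$. Hence $y(t)$ is constant, and $y$ commutes with $K$.

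Each $\nu_t$ commutes with $\nu_1=e^{-\lambda}\exp(K)$, and hence with $K$. It follows that
\[
u_t=e^{\lambda t}\,\nu_t*\exp(-tK)
\]
is a weakly continuous, locally bounded semigroup in $\MM(G)$, with $u_t(G)=1$ and $u_1=\delta_e$. By periodicity, $E=\int_0^1u_t\,\dd t$ satisfies $u_s*E=E$ for all $s$, and so $E*E=E$. Since $E(G)=1$, Lemma~\ref{lem:idempotent} gives $E=\delta_e$. Thus $u_s=\delta_e$, which means that $\nu_s=\mu_s$.
\end{proof}

\section{Uniqueness of embedding on locally compact groups}\label{sec:groups}

Nilpotency played no role in Proposition~\ref{prop:poisson}. After removing its injectivity assumption, we obtain a complete answer to \eqref{eq:question}.

\begin{theorem}\label{thm:groups}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}[label=\arabic*.)]
\item Every convolution semigroup on $G$ is identifiable.
\item Any two Poisson semigroups on $G$ that agree at time one are equal.
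\item $G$ is abelian, and $x^2=e$ for every $x$ in a compact subgroup of $G$.
\end{enumerate}
In particular, among simply connected nilpotent Lie groups, embeddings are unique only on the vector groups $\R^d$.
\end{theorem}

The new part is contained in the next proposition. The perturbation need no longer have square zero, so we replace the linear family $K_0+\theta w$ by a conjugation.

\begin{proposition}\label{prop:general}
Let $h\in G$ have infinite order, and let $g\in G$ satisfy $gh\ne hg$. Then there are distinct finite measures $K,K'\ge0$ with $K(G)=K'(G)$ and $\exp(K)=\exp(K')$.
\end{proposition}

\begin{proof}
\emph{Step 1: frequencies.} The fibers of $(s,t)\mapsto h^sgh^t$ are the cosets of the subgroup
\[
\Lambda=\{(s,t)\in\Z^2:h^sgh^t=g\}.
\]
Since $h$ has infinite order, $\Lambda$ meets the coordinate axes only at $0$. So $\Lambda$ is trivial or is generated by a vector with two nonzero entries. Since $(1,-1)\notin\Lambda$, its annihilator $\Lambda^\perp\subset\T^2$ is not contained in the diagonal. The complement of the diagonal is thus a nonempty open subset of $\Lambda^\perp$, on which neither coordinate is locally constant. We may therefore choose
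\[
(\xi,\eta)\in\Lambda^\perp\qquad\text{with}\qquad\xi\ne\eta,\quad\xi\notin\{0,\pi\},\quad\eta\ne0 .
\]
Take $\varepsilon$ so small that the closed arcs of radius $2\varepsilon$ around the distinct points of $\{0,\pm\xi,\pm\eta\}$ are disjoint.

\emph{Step 2: resonance.} Let $\psi=\psi_\varepsilon$, $p=\psi^\xi$ and $q=\psi^\eta$. The sequence $c=2\pi i(\varphi_\varepsilon^\xi-\varphi_\varepsilon^{-\xi})$ is real, and $f=c+|c|*\psi$ is non-negative by \eqref{eq:majorant}. Moreover,
\[
f*p=2\pi i\,p,\qquad q*f=\beta q,\qquad\psi*p=q*\psi=0,
\]
where $\beta=-2\pi i$ if $\eta=-\xi$, and $\beta=0$ otherwise. For a constant $\zeta\in\{1,i\}$, set
\[
n=\zeta\,p_h*\delta_g*q_h,\qquad r=\psi_h*\delta_g*\psi_h,\qquad K=f_h+\sum_{k\ge1}\frac{r^{*k}}{k!}.
\]
The function $h^sgh^t\mapsto e^{i(s\xi+t\eta)}$ is well defined because $(\xi,\eta)\in\Lambda^\perp$, and its integral against $n$ is $\zeta\|\psi\|_1^2$. Hence $n\ne0$. Also $|n|\le r$ and $r*n=n*r=0$, so that $K*n=2\pi i\,n$ and $n*K=\beta n$. Consequently $\exp(K)*n=n=n*\exp(K)$, and $w=n+\bar n$ commutes with $\exp(K)$. On the other hand,
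\[
\ad_wK=w*K-K*w=2\operatorname{Re}\big((\beta-2\pi i)n\big),
\]
and we choose $\zeta$ so that this measure is nonzero.

\emph{Step 3: positivity.} For real $\theta$, the real measure
\[
K_\theta=\exp(\theta w)*K*\exp(-\theta w)=K+\sum_{k\ge1}\frac{\theta^k}{k!}\ad_w^kK
\]
has the same total mass and the same exponential as $K$. It differs from $K$ for small $\theta\ne0$. From $|w|\le2r$ and $|\ad_wK|\le8\pi r$, induction gives $|\ad_w^kK|\le2\pi\,4^kr^{*k}$. For $|\theta|\le1/(8\pi)$ we obtain $|K_\theta-K|\le\sum_{k\ge1}r^{*k}/k!\le K$, and hence $K_\theta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Clearly 1.) implies 2.). The remaining abelian arguments are classical in spirit, cf.\ \cite{Bog59,Hey77}.

Assume 2.), and let $C$ be a compact abelian subgroup with normalized Haar measure $m_C$. If some $x\in C$ has $x^2\ne e$, then $C$ has a character $\chi$ with $\chi^2\ne1$. The measures $4\pi m_C$ and $4\pi(1+\operatorname{Im}\chi)m_C$ are non-negative and have the same mass. Their Fourier transforms on $C$ differ by $\pm2\pi i$ at $\chi$ and $\bar\chi$, and agree elsewhere. Their exponentials therefore coincide, contradicting 2.). So all compact abelian subgroups have exponent at most two.

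Suppose that $h,g\in G$ do not commute. Then $h$, $g$ and $hg$ are not central. Their squares cannot all equal $e$, since then $hg=(hg)^{-1}=gh$. Thus some non-central element has order greater than two. By the previous paragraph its order is infinite, and Proposition~\ref{prop:general} contradicts 2.). Hence $G$ is abelian, and 3.) holds.

Now assume 3.), and let $\mu_1=\nu_1$. On the dual group $\hat G$ we have $\hat\mu_t=e^{-t\phi}$ and $\hat\nu_t=e^{-t\phi'}$, with continuous $\phi,\phi'$ satisfying $\phi(\bar\chi)=\overline{\phi(\chi)}$ and likewise for $\phi'$ \cite[Theorem~8.3]{BF75}. The function $k=(\phi-\phi')/(2\pi i)$ is continuous and integer-valued, and $k(\bar\chi)=-k(\chi)$. The identity component of $\hat G$ consists of the characters that are trivial on all compact subgroups \cite[Theorem~24.17]{HR79}. By 3.) it contains $\chi^2$ for every $\chi$. So $\chi$ and $\bar\chi$ lie in the same component, and $k(\chi)=k(\bar\chi)$. Thus $k=0$, and $\mu_t=\nu_t$ for all $t$.
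\end{proof}

\appendix

\section{Technical proofs}

We prove the three auxiliary lemmas in the order in which they were stated.

\subsection{Band-limited sequences}\label{app:cutoff}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
We use \cite[Theorem~1.3.5]{Hor90}. It states that if $a_0\ge a_1\ge\dots>0$ is summable, then the infinite convolution $u$ of uniform densities on intervals of lengths $a_j$ is a smooth probability density, supported in an interval of length $\sum_ja_j$, with $|u^{(k)}|\le2^k/(a_0\cdots a_k)$. Taking centered intervals makes $u$ even.

Choose $a_0=a_1=a_2=c/M_1$ and $a_{j+2}=cM_{j-1}/M_j$ for $j\ge1$. By log-convexity this sequence is non-increasing, and $M_{j-1}/M_j\le M_j^{-1/j}$. By \eqref{eq:nqa}, its sum is less than one for small $c>0$. The even function $\phi=u*\mathbf 1_{[-3/2,3/2]}$ then equals one on $[-1,1]$, is supported in $[-2,2]$, and satisfies $|\phi^{(k+2)}|\le C^{k+1}M_k$.

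Let $\Phi(y)=\frac1{2\pi}\int\phi(\xi)e^{-iy\xi}\,\dd\xi$. This is a real Schwartz function with $\Phi(0)>0$, and integration by parts gives $|y|^{k+2}|\Phi(y)|\le C^{k+1}M_k$. The sequence $\varphi_\varepsilon(s)=\varepsilon\Phi(\varepsilon s)$ therefore belongs to $\AM$. It consists of the Fourier coefficients of $\phi(\cdot/\varepsilon)$ on $[-\pi,\pi]$, and
\[
\|\varphi_\varepsilon-\delta_1*\varphi_\varepsilon\|_1\le\varepsilon\int|\Phi'| .
\]
This proves 1.). For 2.), take the pointwise square $\psi_\varepsilon(s)=\varphi_{\varepsilon/4}(s)^2/\varphi_{\varepsilon/4}(0)^2$.
\end{proof}

\subsection{Measures connecting two spectral bands}\label{app:nonzero}

\begin{proof}[Proof of Lemma~\ref{lem:nonzero}]
Suppose that all these products vanish. Fix $g$, and let $S$ be right convolution by $\omega*\delta_g$ on $L^2(G)$. Then $F_2(\Delta)SF_1(\Delta)=0$ whenever $F_1,F_2$ have disjoint supports. By bounded pointwise approximation, the spectral measure $\Pi$ of $\Delta$ satisfies
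\[
\Pi((-\infty,u))\,S\,\Pi((u,\infty))=\Pi((u,\infty))\,S\,\Pi((-\infty,u))=0,\qquad u\in\R .
\]
Since $\Pi(\{u\})=0$ for all but countably many $u$, the operator $S$ commutes with $\Pi$, and hence with $e^{-\Delta}$.

Let $\kappa$ be the kernel of $e^{-\Delta}$, and let $F=\omega*\kappa\in C_0(G)$. We have shown that $\delta_g*F=F*\delta_g$ for every $g$, so $F$ is invariant under conjugation. If $[e_1,x]\ne0$, the conjugate of $x$ by $\exp(ue_1)$ is a nonconstant polynomial in $u$. It tends to infinity as $u\to\infty$, and so $F(x)=0$. Such $x$ are dense, and therefore $F=0$. But $e^{-\Delta}$ is injective on $L^2(G)$, so right convolution by $\omega$ vanishes. This contradicts $\omega\ne0$.
\end{proof}

\subsection{Idempotent measures}\label{app:idempotent}

\begin{proof}[Proof of Lemma~\ref{lem:idempotent}]
We argue by induction on $\dim G$, the case of the trivial group being clear. Let $Z\ne0$ be central in the Lie algebra. Write the exponential coordinates as $x=x'+uZ$, with $x'$ in a linear complement of $\R Z$. By the induction hypothesis, the image of $E$ on $G/\exp(\R Z)$ is zero or the unit mass. Replacing $E$ by $\delta_e-E$ if necessary, we may assume that it is zero.

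For $\tau\in\R$, let $\mathcal F_\tau$ be the set of bounded Borel functions of the form $e^{i\tau u}\phi(x')$, and put
\[
N(\tau)=\sup\Big\{\Big|\int F\,\dd E\Big|:F\in\mathcal F_\tau,\ |F|\le1\Big\}.
\]
Then $N(0)=0$. The function $N$ is continuous, because
\[
|N(\tau)-N(\tau')|\le\int|e^{i\tau u}-e^{i\tau'u}|\,\dd|E| .
\]
Let $F\in\mathcal F_\tau$ with $|F|\le1$. Since $Z$ is central, the function $x\mapsto\int F(xy)E(\dd y)$ belongs to $\mathcal F_\tau$ and is bounded by $N(\tau)$. Integrating it against $E$ and using $E*E=E$ gives $N(\tau)\le N(\tau)^2$. Thus $N$ takes values in $\{0\}\cup[1,\infty)$, and by continuity it vanishes identically. In particular, the Euclidean Fourier transform of $E$ vanishes, so $E=0$.
\end{proof}

\end{document}
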